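\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\bar g}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{id}

\begin{document}

\title{Harmonic maps and the harmonic map heat flow\\ into manifolds without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We first show that a compact subset of the round sphere $S^{n-1}$, $n\geq3$, has a neighbourhood which embeds isometrically and totally geodesically into a simple $n$-manifold if and only if it contains no great half-circle, and we prove a version for conformally round metrics. We then deduce that every closed Riemannian manifold of dimension at least two is a minimal submanifold of a simple manifold, and that the harmonic map heat flow into a closed manifold without conjugate points can blow up in finite time. Thus neither the Liouville theorems for harmonic maps and ancient solutions nor the global existence theorem of Eells and Sampson extend to targets without conjugate points. We also obtain, in every dimension $n\geq3$, a simple manifold which carries no strictly convex function.
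\end{abstract}

\section{Introduction}
A map $u\colon(M,g)\to(N,h)$ is \emph{harmonic} when it solves $\Delta^{g,h}u=0$, or equivalently when it turns Brownian motions on $M$ into martingales on $N$. The classical restrictions on such maps come from convexity in the target. If $N$ carries a strictly convex function, every harmonic map from a closed connected manifold into $N$ is constant \cite{Gordon}. If $N$ is closed and non-positively curved, the \emph{harmonic map heat flow}
\begin{equation}\label{flow}
  \frac{\partial u}{\partial t}=\Delta^{g,h}u
\end{equation}
on a closed manifold exists for all time \cite{ES}. This remains true when the universal cover of $N$ merely carries a strictly convex function of quadratic growth \cite{DL}.

Guo, Philipowski and Thalmaier \cite{GPT} used martingales to prove Liouville theorems for ancient solutions of \eqref{flow} when $g=g(t)$ is a super Ricci flow, that is, $\partial g/\partial t\geq-2\Ric$ in our time scale. They treat maps of slow growth into Cartan--Hadamard manifolds, maps of bounded dilatation into negatively curved manifolds, and maps into regular geodesic balls. Later work has varied the growth conditions and the class of domains, see e.g.\ \cite{CQ,KS}, while keeping curvature bounds on the target. Cartan--Hadamard manifolds and regular balls share a property which makes no reference to curvature: they have no conjugate points, and any two of their points are joined by a unique geodesic. It is a long-standing question whether this property alone rules out non-constant harmonic maps from closed manifolds.

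The answer is positive for simply connected targets without focal points, where the squared distance is strictly convex, and for surfaces, by a theorem of Burns \cite{Burns}. In the other direction, Gulliver \cite{Gulliver} constructed manifolds with focal points but without conjugate points, and Kendall \cite{Kendall92} disproved \'Emery's conjecture that uniqueness of geodesics implies uniqueness of martingales with given terminal value. Neither construction gives a harmonic map from a closed manifold. A related question arises in geometric inverse problems, where results in dimension $n\geq3$ assume a strictly convex function or foliation, and one asks whether every simple manifold has such a function, see \cite{PSUZ,SUV}. To our knowledge both questions have remained open in dimensions $n\geq3$.

We answer both in the negative. In every dimension $n\geq3$ there is a simple manifold without strictly convex functions (Theorem~\ref{noconvex}). \emph{Every} closed Riemannian manifold of dimension at least two embeds isometrically and minimally into a simple manifold (Theorem~\ref{universal}), and a minimal $2$-sphere exists already in dimension four. Moreover, the flow \eqref{flow} from a round sphere of any dimension $m\geq3$ into a closed manifold without conjugate points can blow up in finite time (Theorem~\ref{blowup}). All of this follows from one embedding result, Theorem~\ref{main}. Its proof starts from the observation, familiar from the theory of maps with small image \cite{JK,Kendall90}, that the height function of a hemisphere solves the Jacobi equation. We deform the hemisphere so that the height becomes a supersolution, and cut away enough of its boundary to remove the borderline geodesics. The passage from simple manifolds to closed ones relies on a theorem of Chen, Erchenko and Gogolev \cite{CEG}.

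\section{Comparison formulae}
Let $n\geq3$, and let $S^n\subset\R^n\times\R$ be the unit sphere with its round metric $\gs$. We write its points as $p=(x,z)$ and identify $S^{n-1}$ with the equator $\{z=0\}$.

\begin{notation}
For a smooth function $F$ on $\R^{n+1}$ we denote by $DF$ and $D^2F$ the Euclidean gradient and Hessian. The gradient and Hessian of its restriction to $(S^n,\gs)$ are $\nabla F$ and
\begin{equation}\label{hess}
  \nabla dF=D^2F-\langle DF,p\rangle\,\gs .
\end{equation}
On the part of $S^n$ where $F>0$ we consider the metric
\[
  h=F^{-2}\,\gs .
\]
Geodesics of $h$ are always parametrized by $\gs$-arclength $s$, and a dot stands for $d/ds$.
\end{notation}

\begin{lemma}\label{geodlemma}
A curve $p(s)$ in $S^n$ with $|\dot p|=1$ is a geodesic of $h$ if and only if
\begin{equation}\label{geod}
  \frac{d}{ds}\Bigl(\frac{\dot p}{F}\Bigr)+\frac{F-\langle DF,p\rangle}{F^2}\,p=-\frac{DF}{F^2}.
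\end{equation}
\end{lemma}

\begin{proof}
The Euler--Lagrange equation of $\int|\dot p|/F$ under the constraint $|p|=1$ says that the vector $\frac{d}{ds}(\dot p/F)+DF/F^2$ is a multiple of $p$. Its scalar product with $p$ equals $-1/F+\langle DF,p\rangle/F^2$.
\end{proof}

\begin{lemma}\label{jacobilemma}
Let $J$ be a normal Jacobi field along a geodesic of $h$, and let $j=|J|_{\gs}$. Wherever $j>0$ we have, with $Y=J/j$,
\begin{equation}\label{jacobi}
  \frac{d}{ds}\Bigl(\frac1F\frac{dj}{ds}\Bigr)+\frac{F-\langle DF,p\rangle+D^2F(Y,Y)}{F^2}\,j\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
By the formula for a conformal change of metric, the sectional curvature of $h$ in the plane spanned by $\dot p$ and $Y$ is
\[
  \kappa=F^2+F\,\nabla dF(\dot p,\dot p)+F\,\nabla dF(Y,Y)-|\nabla F|^2 .
\]
By \eqref{geod} the $\gs$-covariant acceleration of $p$ is $-(\nabla F-\dot F\dot p)/F$. Hence $F\ddot F=F\,\nabla dF(\dot p,\dot p)-|\nabla F|^2+\dot F^2$, and
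\[
  \kappa=F\ddot F-\dot F^2+F\bigl(F+\nabla dF(Y,Y)\bigr).
\]
The derivative with respect to $h$-arclength is $F\,d/ds$, and $|J|_h=j/F$. The usual inequality for the length of a Jacobi field therefore reads
\[
  0\leq\Bigl(F\frac{d}{ds}\Bigr)^2\frac jF+\kappa\,\frac jF
  =F^2\frac{d}{ds}\Bigl(\frac1F\frac{dj}{ds}\Bigr)+\bigl(F+\nabla dF(Y,Y)\bigr)\,j .
\]
It remains to insert \eqref{hess}.
\end{proof}

The coefficients in \eqref{geod} and \eqref{jacobi} differ only by the term $D^2F(Y,Y)$, which has a sign when $F$ is concave. Given $b>0$ and a geodesic $p\colon[0,L]\to S^n$ of $h$, let
\begin{equation}\label{operator}
  \LL\zeta:=\frac{d}{ds}\Bigl(\frac{\dot\zeta}{F}\Bigr)+q\,\zeta,\qquad
  q:=\frac{F-\langle DF,p\rangle-bz^2}{F^2},
\end{equation}
and let $\sigma$ be the solution of
\begin{equation}\label{sigma}
  \LL\sigma=0,\qquad\sigma(0)=0,\qquad\dot\sigma(0)=F(p(0)).
\end{equation}
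The last component of \eqref{geod} becomes
\begin{equation}\label{height}
  \LL z=-\frac{\partial_zF+bz^3}{F^2}.
\end{equation}

\begin{corollary}\label{sturm}
Suppose that $D^2F(Y,Y)\leq-bz^2$ for all $\gs$-unit vectors $Y$ tangent to $S^n$ at points of the geodesic. If $\sigma>0$ on $(0,L]$, then no point $p(s)$, $0<s\leq L$, is conjugate to $p(0)$.
\end{corollary}

\begin{proof}
Otherwise there are $s_1\in(0,L]$ and a normal Jacobi field which vanishes at $0$ and $s_1$ but not in between. Its length $j$ satisfies $\LL j\geq0$ on $(0,s_1)$ by Lemma~\ref{jacobilemma}, and has a negative left derivative at $s_1$. Integration by parts gives the contradiction
\[
  0\leq\int_0^{s_1}\sigma\,\LL j\,ds=\frac{\sigma}{F}\,\frac{dj}{ds}\,\Big|_{s=s_1-}<0.\qedhere
\]
\end{proof}

\section{Embeddings into simple manifolds}
A Riemannian manifold is called \emph{simple} if it is diffeomorphic to a closed ball, its boundary is strictly convex, it has no conjugate points, and all its geodesics have finite length. Any two points of a simple manifold are joined by a unique geodesic, see e.g.\ \cite[Section~3.8]{PSU}. In this section we build a simple manifold around a given compact subset of the equator.

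\begin{definition}
A smooth function $G$ on $\R^n$ is \emph{admissible} if $G>0$ and $D^2G<0$ on the closed unit ball $\bar B$. It defines the metric $h_0=G^{-2}\gs$ on $S^{n-1}$ and the number
\[
  \ell(G):=\pi\Bigl(\max_{S^{n-1}}G\cdot\max_{S^{n-1}}\frac{G-\langle DG,x\rangle}{G^2}\Bigr)^{-1/2}.
\]
\end{definition}

This is well defined, since $G-\langle DG,x\rangle\geq G(0)>0$ on $\bar B$ by concavity.

\begin{example}\label{admissible}
Every metric $f^{-2}\gs$ on $S^{n-1}$ comes from an admissible function: extend $f$ to a smooth positive function on $\R^n$ and add a large multiple of $1-|x|^2$. The round metric comes from $G=1+\frac a2(1-|x|^2)$ for any $a>0$, and then $\ell(G)=\pi/\sqrt{1+a}$.
\end{example}

Until Theorem~\ref{main} we fix an admissible function $G$ and a compact set $K\subset S^{n-1}$ such that
\begin{equation}\label{hyp}
  \text{$K$ contains no geodesic segment of $h_0$ of $\gs$-length $\ell(G)$.}
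\end{equation}

\subsection{Construction of the metric}
Let $C_K=\conv(K\cup\{0\})$. Since unit vectors are extreme points of $\bar B$, we have $C_K\cap S^{n-1}=K$. We choose a smooth convex function $\omega\geq0$ on $\R^n$ with $|D\omega|\leq1$ whose zero set is $C_K$. For instance, write $C_K$ as an intersection of half-spaces $\{\langle x,\xi_i\rangle\leq c_i\}$, $i\geq1$, with $|\xi_i|=1$ and $0\leq c_i\leq1$, and put
\[
  \omega(x)=\sum_{i\geq1}2^{-i}\beta\bigl(\langle x,\xi_i\rangle-c_i\bigr).
\]
Here $\beta$ is smooth and convex, vanishes exactly on $(-\infty,0]$, and satisfies $0\leq\beta'\leq1$. We also fix a smooth convex function $\chi$ on $\R$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi'(1)=1$. Both $\chi$ and $\chi'$ take values in $[0,1]$ on $(-\infty,1]$.

Let $\Lambda=2\max_{\bar B}|DG|+6\max_{\bar B}G$. For $0<\eps\leq1/4$ with $\Lambda\eps\leq\frac12\min_{\bar B}G$ we define
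\begin{align*}
  W(x,z)&:=\omega(x)-z,\\
  N_\eps&:=\{p\in S^n\colon W(p)\leq\eps\},\\
  F(x,z)&:=G(x)-\Lambda\eps\,\chi(W/\eps),
\end{align*}
and we equip $N_\eps$ with the metric $h=F^{-2}\gs$. The function $W$ is convex, with $W(0)=0$ and $|DW|\leq\sqrt2$. The function $F$ is concave on $\bar B\times\R$. On $N_\eps$ we have
\begin{equation}\label{basic}
  z\geq-\eps,\qquad G-\Lambda\eps\leq F\leq G,\qquad DF=DG-\Lambda\chi'\,DW,\qquad\partial_zF=\Lambda\chi',
\end{equation}
where $\chi'$ is short for $\chi'(W/\eps)$.

\begin{lemma}\label{ball}
The set $N_\eps$ is diffeomorphic to a closed ball, and its boundary is strictly convex with respect to $h$.
\end{lemma}

\begin{proof}
Let $p\in S^n$ with $W(p)=\eps$. By convexity $\eps\leq\langle DW,p\rangle\leq\sqrt2$. Since $z\geq-\eps$, it follows that
\[
  \langle\nabla W,\nabla z\rangle=-1-z\,\langle DW,p\rangle\leq-1+\sqrt2\,\eps\leq-\tfrac12 .
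\]
We have $W=-1$ at the north pole and $W=1$ at the south pole. Hence each meridian meets $\{W=\eps\}$ exactly once, and does so transversally. This proves the first claim, and shows that $|\nabla W|\geq1/2$ on $\partial N_\eps$.

Let $\nu=\nabla W/|\nabla W|$ be the outer normal. By \eqref{hess} the principal curvatures $k_i$ of $\partial N_\eps$ with respect to $\gs$ satisfy $k_i\geq-\langle DW,p\rangle/|\nabla W|\geq-2\sqrt2$. The principal curvatures with respect to $h$ are $Fk_i-\partial_\nu F$. Since $\chi'=1$ on the boundary,
\[
  Fk_i-\partial_\nu F\geq-2\sqrt2\,\max_{\bar B}G+\frac\Lambda2-\max_{\bar B}|DG|>0.\qedhere
\]
\end{proof}

\subsection{Absence of conjugate points}
We choose $b\in(0,G(0)/2]$ such that $D^2G\leq-b\,\Id$ on $\bar B$, and use this constant in \eqref{operator}.

\begin{lemma}\label{bounds}
On $N_\eps$ we have $D^2F(Y,Y)\leq-bz^2$ for every $\gs$-unit tangent vector $Y$. Moreover, there are constants $0<c<C$ and $0<L_0<L_1$, independent of $\eps$, such that
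\[
  c\leq F\leq C,\qquad|DF|\leq C,\qquad c\leq q\leq C\qquad\text{on }N_\eps,
\]
and such that along any geodesic in $N_\eps$ the function $\sigma$ from \eqref{sigma} has no zero in $(0,L_0)$, and has a zero in $(0,L_1]$ if the geodesic is defined on $[0,L_1]$.
\end{lemma}

\begin{proof}
The $z$-component of $Y$ has square at most $1-z^2$, so its $x$-component has square at least $z^2$. Since $\chi(W/\eps)$ is convex, the first claim follows. The bounds for $F$ and $DF$ and the upper bound for $q$ follow from \eqref{basic}. By concavity $F-\langle DF,p\rangle\geq F(0)=G(0)$, whence $q\geq G(0)/(2F^2)$. The assertion about $\sigma$ now follows from the Sturm comparison theorem.
\end{proof}

The next lemma is the main step, and the only place where \eqref{hyp} is used.

\begin{lemma}\label{key}
If $\eps$ is small enough, then $\sigma>0$ on $(0,L]$ along every geodesic $p\colon[0,L]\to N_\eps$.
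\end{lemma}

\begin{proof}
Suppose not. Then there are $\eps_i\to0$ and geodesics $p_i=(x_i,z_i)\colon[0,l_i]\to N_{\eps_i}$ such that $l_i\in[L_0,L_1]$ is the first positive zero of the associated function $\sigma_i$. Write $F_i$, $q_i$ and $\chi_i'$ for the values of $F$, $q$ and $\chi'$ along $p_i$.

By Lemma~\ref{bounds}, \eqref{geod} and \eqref{sigma}, the functions $p_i$, $\dot p_i/F_i$, $\sigma_i$ and $\dot\sigma_i/F_i$ are uniformly bounded and uniformly Lipschitz. We extend these functions and $q_i$ by constants beyond $l_i$ and pass to a subsequence. We may then assume that $l_i\to l$, that the four sequences converge uniformly, and that $q_i$ converges weakly to a bounded function $q_\infty$. Let $p=(x,z)$ and $\sigma$ be the limits of $p_i$ and $\sigma_i$. By \eqref{basic} we have $F_i\to G(x)$ uniformly on $[0,l]$. Thus $|\dot p|=1$ on $[0,l]$, and
\begin{equation}\label{limit}
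  \frac{d}{ds}\Bigl(\frac{\dot\sigma}{G}\Bigr)+q_\infty\sigma=0,\qquad\sigma(0)=\sigma(l)=0,\qquad\dot\sigma(0)>0,\qquad\sigma\geq0 .
\end{equation}
At an interior zero of $\sigma$ its derivative would vanish as well, which is impossible by uniqueness for linear equations. Hence $\sigma>0$ on $(0,l)$.

We now multiply \eqref{height} by $\sigma_i$ and integrate by parts twice. Since $z_i\geq-\eps_i$ and $\dot\sigma_i(l_i)\leq0$, we obtain
\[
  \int_0^{l_i}\frac{\Lambda\chi_i'+bz_i^3}{F_i^2}\,\sigma_i\,ds
  =\frac{z_i\dot\sigma_i}{F_i}\Big|_{s=l_i}-\frac{z_i\dot\sigma_i}{F_i}\Big|_{s=0}\leq C'\eps_i
\]
with $C'$ independent of $i$. Using $z_i\geq-\eps_i$ once more, we conclude that
\begin{equation}\label{vanish}
  \int_0^{l_i}\sigma_i\,\max(z_i,0)^3\,ds\to0\qquad\text{and}\qquad\int_0^{l_i}\sigma_i\,\chi_i'\,ds\to0 .
\end{equation}

The first relation gives $z\leq0$ on $[0,l]$. On the other hand $W(p)\leq0$, that is, $0\leq\omega(x)\leq z$. Therefore $z=0$ and $\omega(x)=0$, which means that $p$ is a curve in $K$.

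Since $0\leq\chi_i'\leq1$, the second relation gives $\int_0^{l_i}\chi_i'\,ds\to0$. By \eqref{basic}, $DF-DG$ tends to zero in $L^1$ along $p_i$. We may thus pass to the limit in the integrated form of \eqref{geod}, and find that $p$ is a geodesic of $G^{-2}\gs$. As it lies in the equator, it is a geodesic of $h_0$. For the same reason
\[
  q_\infty=\frac{G-\langle DG,x\rangle}{G^2}.
\]
From \eqref{limit} and Wirtinger's inequality we finally get
\[
  \frac1{\max_{S^{n-1}}G}\int_0^l\dot\sigma^2\,ds\leq\int_0^l\frac{\dot\sigma^2}G\,ds=\int_0^lq_\infty\sigma^2\,ds\leq\max q_\infty\cdot\frac{l^2}{\pi^2}\int_0^l\dot\sigma^2\,ds .
\]
Hence $l\geq\ell(G)$, in contradiction to \eqref{hyp}.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{main}
Let $n\geq3$, let $h_0$ be a metric on $S^{n-1}$ conformal to the round one, and let $K\subset S^{n-1}$ be compact. Suppose that one of the following conditions holds:
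\begin{itemize}
\item[\rm(a)] $K$ contains no non-constant geodesic segment of $h_0$;
\item[\rm(b)] $h_0$ is the round metric and $K$ contains no great half-circle.
\end{itemize}
Then there are an open neighbourhood $U$ of $K$ in $S^{n-1}$, a simple $n$-manifold $N$, and a totally geodesic isometric embedding of $(U,h_0)$ into the interior of $N$.
\end{theorem}

\begin{proof}
In case (a), condition \eqref{hyp} holds for any admissible function defining $h_0$. In case (b), by compactness there is $a>0$ such that $K$ contains no great arc of length $\pi/\sqrt{1+a}$, and \eqref{hyp} holds for the corresponding function of Example~\ref{admissible}.

Take $\eps$ as in Lemma~\ref{key} and $N=(N_\eps,h)$. By Lemma~\ref{ball} this is a ball with strictly convex boundary. By Lemmas~\ref{bounds} and~\ref{key} and Corollary~\ref{sturm} it has no conjugate points. The same two lemmas show that all its geodesics have $\gs$-length less than $L_1$. Hence $N$ is simple.

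Let $U=\{x\in S^{n-1}\colon\omega(x)<\eps/2\}$. In a neighbourhood of $U$ in $S^n$ we have $F=G(x)$. Therefore $h$ induces $h_0$ on $U$. Near $U$ the reflection $z\mapsto-z$ is an isometry with fixed point set in the equator, so that $U$ is totally geodesic.
\end{proof}

\begin{remark}
Condition (b) is also necessary when $h_0$ is round. The endpoints of a great half-circle are conjugate in $U$, and hence in every manifold containing $U$ as a totally geodesic submanifold. Note that (b) holds in particular if $K$ contains no pair of antipodal points.
\end{remark}

\begin{corollary}\label{closed}
The manifold $N$ of Theorem~\ref{main} embeds isometrically into a closed $n$-manifold without conjugate points whose geodesic flow is Anosov. It also embeds isometrically into a complete simply connected $n$-manifold without conjugate points.
\end{corollary}

\begin{proof}
By \cite[Theorem~A]{CEG}, a compact Riemannian manifold without conjugate points, whose boundary components are strictly convex spheres and whose trapped set is hyperbolic, embeds isometrically and with codimension zero into a closed manifold with Anosov geodesic flow. This applies to $N$, whose trapped set is empty. Closed manifolds with Anosov geodesic flow have no conjugate points \cite{Klingenberg}. For the second claim, lift the ball $N$ to the universal cover.
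\end{proof}

\section{Failure of the Liouville property}
We now apply Theorem~\ref{main} to three kinds of sets: a geodesic net, a minimal submanifold, and the image of a solution to the heat flow.

\subsection{Convex functions}

\begin{theorem}[cf.\ \cite{Burns} for the opposite conclusion on surfaces]\label{noconvex}
For every $n\geq3$ there is a simple $n$-manifold $N$ with the following property. For each $C^2$ function $\psi$ on $N$ there is a unit tangent vector $v$ with
\[
  d\psi(v)=0\qquad\text{and}\qquad\nabla d\psi(v,v)\leq0 .
\]
In particular, $N$ carries no strictly convex function.
\end{theorem}

\begin{proof}
Let $K\subset S^2\subset S^{n-1}$ be the union of the six minimizing arcs joining the vertices of a regular tetrahedron. Each arc has length $\arccos(-1/3)<\pi$, and at each vertex three arcs meet at angles $2\pi/3$. Hence $K$ contains no great half-circle, and Theorem~\ref{main}\,(b) places it in a simple manifold $N$. The arcs are geodesics of $N$, and at each vertex their outgoing unit tangent vectors $e_1,e_2,e_3$ have sum zero.

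Consider a point where $\psi|_K$ is maximal. If it is an interior point of an arc, take for $v$ the unit tangent vector of that arc. If it is a vertex, the three numbers $d\psi(e_i)$ are non-positive and have sum zero, so they all vanish. Maximality along the first arc then gives $\nabla d\psi(e_1,e_1)\leq0$.
\end{proof}

\subsection{Minimal submanifolds and ancient solutions}
Let $\Sigma$ be a closed $m$-dimensional submanifold of $\R^{n-1}$, with induced metric $g$ and second fundamental form $A$. Its trace-free part is
\[
  A^\circ=A-\frac1m\,g\otimes\tr A .
\]

\begin{lemma}\label{minimal}
Suppose that there is no non-constant geodesic segment $\gamma$ of $(\Sigma,g)$ along which $A^\circ(\dot\gamma,\dot\gamma)\equiv0$. Then $(\Sigma,g)$ embeds isometrically and minimally into a simple $n$-manifold.
\end{lemma}

\begin{proof}
Using a tubular neighbourhood, choose a smooth function $w$ on $\R^{n-1}$ with $w=0$ and $Dw=\frac1m\tr A$ along $\Sigma$. We arrange that outside a compact set $h_0=e^{2w}g_{\rm eucl}$ is the round metric in stereographic coordinates. Then $h_0$ extends to a conformally round metric on $S^{n-1}$. It induces $g$ on $\Sigma$, and the second fundamental form of $\Sigma$ with respect to $h_0$ is $A-g\otimes Dw=A^\circ$. Thus $\Sigma$ is minimal.

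A geodesic segment of $h_0$ contained in $\Sigma$ would be a geodesic of $\Sigma$ along which $A^\circ(\dot\gamma,\dot\gamma)\equiv0$. So Theorem~\ref{main}\,(a) applies to $K=\Sigma$. Since the resulting embedding of $U$ is totally geodesic, $\Sigma$ remains minimal.
\end{proof}

\begin{theorem}\label{universal}
Every closed Riemannian manifold $(M,g)$ of dimension $m\geq2$ admits an isometric minimal embedding into a simple manifold. It also admits a null-homotopic isometric minimal embedding into a closed manifold with Anosov geodesic flow.
\end{theorem}

\begin{proof}
Recall that a map into Euclidean space is \emph{free} if, in local coordinates, its first and second partial derivatives are linearly independent at each point. Composing any embedding of $M$ into Euclidean space with $y\mapsto(y,y\otimes y)$ gives a free embedding $\iota_1$. After scaling it, we may assume that $g-\iota_1^*g_{\rm eucl}$ is a Riemannian metric. By Nash's theorem \cite{Nash} this metric is induced by a smooth map $\iota_2$ into some Euclidean space. Then $(\iota_1,\iota_2)$ is a free isometric embedding of $(M,g)$.

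Freeness means that $A$ is injective as a linear map on symmetric $2$-tensors. For $v\neq0$ the tensor $v\otimes v-\frac1m|v|^2g^{-1}$ does not vanish, because $m\geq2$. Its image under $A$ is $A^\circ(v,v)$, which is therefore non-zero. The claims follow from Lemma~\ref{minimal} and Corollary~\ref{closed}.
\end{proof}

The assumption $m\geq2$ is necessary, as a simple manifold has no closed geodesics.

\begin{example}[A minimal sphere in dimension four]\label{spheroid}
Let $\Sigma\subset\R^3$ be an ellipsoid of revolution which is not round. Its only umbilic points are the two poles. Away from them, the null directions of $A^\circ$ make the angle $\pi/4$ with the meridians. By Clairaut's relation, a geodesic segment following these directions would stay at constant distance from the axis. This is impossible for a curve transversal to the parallels. By Lemma~\ref{minimal} and Corollary~\ref{closed}, there are a simple $4$-manifold and a closed $4$-manifold without conjugate points which contain an embedded minimal $2$-sphere. By conformal invariance, both receive a non-constant harmonic map from the round sphere $S^2$.
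\end{example}

\begin{corollary}\label{ancient}
Let $(M,g)$ be a closed manifold of dimension $m\geq2$ with $\Ric\geq\lambda g$ for some $\lambda\geq0$, and consider the super Ricci flow $g(t)=(1-2\lambda t)g$, $t\leq0$. There is a non-constant ancient solution to the harmonic map heat flow on $(M,g(t))$ with values in a complete simply connected manifold without conjugate points. It has compact image, bounded differential and bounded dilatation.
\end{corollary}

\begin{proof}
By Theorem~\ref{universal} and Corollary~\ref{closed}, $(M,g)$ has an isometric minimal embedding into such a target. It is harmonic and homothetic with respect to each $g(t)$, and hence a stationary solution of \eqref{flow}.
\end{proof}

\begin{remark}
Corollary~\ref{ancient} covers the shrinking round spheres and, by lifting from a flat torus, the static Euclidean spaces $\R^m$, $m\geq2$. It shows that the curvature assumptions on the target in the Liouville theorems of \cite{GPT} cannot be replaced by the absence of conjugate points. In probabilistic terms, the image of Brownian motion on $M$ is a martingale in a compact simple manifold which has infinite quadratic variation and does not converge. In a regular ball, by contrast, the total quadratic variation of every martingale has exponential moments, see \cite[Section~4.3]{GPT}.
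\end{remark}

\subsection{Blow-up of the heat flow}
Let $m\geq3$, let $V$ be the space of trace-free symmetric $m\times m$ matrices, and let $n=m(m+1)/2$. We regard $S^{n-1}$ as the unit sphere of $\R\oplus V$. The Veronese map
\[
  \Phi\colon S^{m-1}\to V,\qquad\Phi(\theta)=\sqrt{\tfrac m{m-1}}\,\bigl(\theta\theta^{\top}-\tfrac1m\Id\bigr),
\]
satisfies $|\Phi|=1$, $\Delta\Phi=-2m\Phi$ and $|d\Phi|^2=2m$, as well as
\begin{equation}\label{veronese}
  \langle\Phi(\theta),\Phi(\theta')\rangle=\frac{m\langle\theta,\theta'\rangle^2-1}{m-1}>-1 .
\end{equation}

We use polar coordinates $(r,\theta)\in[0,\pi]\times S^{m-1}$ on the round sphere $S^m$. For $\phi_0\in C_c^\infty((0,\pi))$ with $0\leq\phi_0<\pi$, let $u\colon[0,T_*)\times S^m\to S^{n-1}$ be the maximal smooth solution of \eqref{flow} with initial value $(\cos\phi_0,\sin\phi_0\,\Phi)$. By uniqueness, $u$ is $O(m)$-equivariant. The vectors in $V$ fixed by the stabilizer of $\theta$ are the multiples of $\Phi(\theta)$. Hence
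\[
  u=\bigl(\cos\phi(t,r),\,\sin\phi(t,r)\,\Phi(\theta)\bigr),
\]
where $\phi$ is smooth on $[0,T_*)\times[0,\pi]$, vanishes for $r\in\{0,\pi\}$, and solves
\begin{equation}\label{scalar}
  \phi_t=\phi_{rr}+(m-1)\cot r\,\phi_r-\frac{m\sin2\phi}{\sin^2r},\qquad\phi(0,\cdot)=\phi_0 .
\end{equation}

The function $v=\pi-\phi$ satisfies the same equation. We view it as a linear equation for $\phi$ or $v$, whose potential has absolute value at most $2m/\sin^2r$. On compact time intervals $\phi$ is small near the poles, so that the last term in \eqref{scalar} has the favourable sign there. The maximum principle thus gives
\[
  0\leq\phi<\pi .
\]

We shall force blow-up by comparison with a subsolution, as in \cite{CDY}. The additional point here is to keep $\phi$ uniformly away from $\pi$ up to the singular time.

\begin{lemma}\label{profile}
There are $s_-<0<s_+$, $\eta>0$ and a smooth function $P\colon[s_-,s_+]\to[0,\pi)$ with $P(s_\pm)=0$, $P(0)>0$ and
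\begin{equation}\label{ode}
  P''+(m-2)(1-e^{2s})P'-m\sin2P=\eta .
\end{equation}
\end{lemma}

\begin{proof}
Consider first the solution with $\eta=0$, $P(0)=\pi-\delta$ and $P'(0)=0$, where $\delta>0$ is small. The energy $\mathcal E=\frac12P'^2-m\sin^2P$ satisfies
\[
  \mathcal E'=(m-2)(e^{2s}-1)P'^2,
\]
so it increases with $|s|$ on both sides of $0$. In particular $P'^2\geq2m(\sin^2P-\sin^2\delta)$. Since $P''(0)<0$, on each side $P$ decreases monotonically with $|s|$ and crosses the interval $[\pi/4,3\pi/4]$, on which $|P'|\geq1$.

The constant $\pi$ is a solution, so for small $\delta$ this crossing takes place in $\{|s|\geq1\}$, where $|e^{2s}-1|\geq1/2$. During the crossing $\mathcal E$ therefore gains at least $\pi/4$. As $\mathcal E(0)=-m\sin^2\delta$, the energy is positive afterwards if $\delta$ is small. From then on $|P'|$ is bounded below, and $P$ reaches $0$ transversally on both sides. By continuous dependence, the solution with the same initial values and a small $\eta>0$ has the required properties between its first zeros.
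\end{proof}

\begin{lemma}\label{criterion}
There is $\rho_0>0$ with $\rho_0e^{s_+}\leq1/2$ such that the following holds. If $0<\rho\leq\rho_0$, $0\leq t_1<T_*$ and
\[
  \phi(t_1,\cdot)\geq\max P\qquad\text{on }I_\rho:=[\rho e^{s_-},\rho e^{s_+}],
\]
then $T_*\leq t_1+\rho^2/2$.
\end{lemma}

\begin{proof}
Let $T=t_1+\rho^2/(2(m-2))$ and $\varrho(t)=\sqrt{2(m-2)(T-t)}$, so that $\varrho(t_1)=\rho$. For $t_1\leq t<T$ and $r\in I_{\varrho(t)}$ put $\underline\phi(t,r)=P(\log(r/\varrho(t)))$. By \eqref{ode},
\[
  r^2\Bigl(\underline\phi_{rr}+(m-1)\cot r\,\underline\phi_r-\frac{m\sin2\underline\phi}{\sin^2r}-\underline\phi_t\Bigr)=\eta+O(r^2).
\]
Hence $\underline\phi$ is a subsolution of \eqref{scalar} if $\rho_0$ is small. It lies below $\phi$ at time $t_1$ and vanishes at the endpoints of $I_{\varrho(t)}$. By comparison, $\phi(t,\varrho(t))\geq P(0)>0$ for $t_1\leq t<\min(T,T_*)$. If $T_*>T$, letting $t\to T$ would contradict $\phi(T,0)=0$.
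\end{proof}

\begin{lemma}\label{away}
If $T_*<\infty$, then $\sup\phi<\pi$.
\end{lemma}

\begin{proof}
Let $0<\rho\leq\rho_0$ and $2\rho^2\leq t<T_*$. After parabolic rescaling by $\rho$, the linear equation for $v=\pi-\phi>0$ on $[t-2\rho^2,t]\times[\frac12\rho e^{s_-},2\rho e^{s_+}]$ has coefficients bounded independently of $\rho$ and $t$. The parabolic Harnack inequality \cite{Lieberman} yields a constant $C$, independent of $\rho$ and $t$, such that
\[
  \max_{I_\rho}v(t-\rho^2,\cdot)\leq C\,v(t,\rho).
\]
If $C\,v(t,\rho)\leq\pi-\max P$, then Lemma~\ref{criterion} with $t_1=t-\rho^2$ gives $T_*<t$, which is absurd. Hence $v(t,\rho)\geq(\pi-\max P)/C$. The same argument applies at the other pole.

Now fix $\rho_1\in(0,\rho_0]$ with $2\rho_1^2<T_*$. By compactness, $v$ has a positive lower bound for $t\leq2\rho_1^2$. For later times we have just found one on $\{r\leq\rho_1\}\cup\{r\geq\pi-\rho_1\}$. On the remaining interval the equation for $v$ has bounded coefficients. Since $T_*<\infty$, the maximum principle gives a positive lower bound there as well.
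\end{proof}

\begin{theorem}[cf.\ \cite{ES} for non-positively curved targets]\label{blowup}
For every $m\geq3$ there are a closed manifold $\hat N$ of dimension $m(m+1)/2$, without conjugate points and with Anosov geodesic flow, and a smooth null-homotopic map from the round sphere $S^m$ to $\hat N$ whose harmonic map heat flow blows up in finite time.
\end{theorem}

\begin{proof}
Choose $\phi_0$ with $\phi_0\geq\max P$ on $I_{\rho_0}$. By Lemma~\ref{criterion} we have $T_*<\infty$, so that $|du|$ is unbounded on $[0,T_*)\times S^m$. By Lemma~\ref{away} there is $c>0$ such that $u$ takes its values in the compact set
\[
  K=\bigl\{(\cos\alpha,\sin\alpha\,\Phi(\theta))\colon0\leq\alpha\leq\pi-c,\ \theta\in S^{m-1}\bigr\}.
\]
Suppose that two points of $K$, with parameters $(\alpha,\theta)$ and $(\alpha',\theta')$, are antipodal. Then $\alpha+\alpha'=\pi$, hence $\sin\alpha=\sin\alpha'>0$ and $\Phi(\theta)=-\Phi(\theta')$. This contradicts \eqref{veronese}. Thus $K$ contains no great half-circle.

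By Theorem~\ref{main}\,(b) and Corollary~\ref{closed}, there is a totally geodesic isometric embedding $\iota$ of a neighbourhood of $K$ into a ball contained in a manifold $\hat N$ with the stated properties. The map $\iota\circ u$ solves \eqref{flow} and is null-homotopic at each time. Its differential has the same norm as that of $u$, so it cannot be continued to time $T_*$.
\end{proof}

\begin{corollary}
Let $g(t)$ be the Ricci flow of the round sphere $S^m$, $m\geq3$. There is a solution to the harmonic map heat flow from $(S^m,g(t))$ into a closed manifold without conjugate points which blows up strictly before the extinction time.
\end{corollary}

\begin{proof}
We have $g(t)=(1-2(m-1)t)\,g(0)$. The substitution $\tau=\int_0^t(1-2(m-1)t')^{-1}dt'$ reduces the flow to the static one, and the extinction time corresponds to $\tau=\infty$.
\end{proof}

\begin{remark}
Our results leave three questions undecided: whether a simple $3$-manifold can contain a closed minimal surface, whether the flow from a surface into a manifold without conjugate points can blow up in finite time, and whether every homotopy class of maps between closed manifolds contains a harmonic map when the target has no conjugate points.
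\end{remark}

\end{document}
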